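\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}_{\lambda}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\kap}{\vec{\kappa}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Flow of elastic networks:\\ long-time existence via the weak formulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dall'Acqua, Lin and Pozzi on long-time
existence and sub-convergence for the elastic flow of three curves in $\R^n$
joined at a movable junction. We parametrize the curves with constant speed and
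differentiate the weak form of the flow in time. The resulting energy identities
have no boundary terms, and one elementary interpolation lemma suffices to
estimate all of them.
\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns the elastic flow of three curves in $\R^n$, $n\geq 2$, which
issue from a common movable point and end at fixed points $P_1,P_2,P_3$.
Dall'Acqua, Lin and Pozzi \cite{DLP19} proved that the flow exists for all times
and sub-converges to an equilibrium, unless a length degenerates or the three
tangents at the junction align. Our aim is a simpler proof of their theorem.

For closed curves in $\R^n$, global existence goes back to \cite{DKS}. Flows with
junctions were formulated and computed in \cite{BGN}. Their short-time existence
was established in \cite{GMP19} in the plane and in \cite{DLP21} in $\R^n$.
Long-time existence for planar networks is treated in \cite{GMP20} and, for a
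large family of higher-order energies, in \cite{BP}. We refer to \cite{MPP} for a
survey.

\bigskip

Let $I=[0,1]$. For a regular curve $f:I\to\R^n$ we write $s$ for arc-length,
$\mathcal L(f)$ for the length, $\tau=\partial_s f$ and $\kap=\partial_s^2f$. For
a vector field $\phi$ along $f$ we set $\phi^\perp=\phi-\langle\phi,\tau\rangle\tau$
and $\nabla_s\phi=(\partial_s\phi)^\perp$. A \emph{network} is a triple
$f=(f_1,f_2,f_3)$ of smooth regular curves with $f_i(1)=P_i$ and
$f_1(0)=f_2(0)=f_3(0)$. Given $\lambda_1,\lambda_2,\lambda_3>0$, its energy is
\[
\E(f)=\sum_{i=1}^3\int_I\Big(\frac12|\kap_i|^2+\lambda_i\Big)\,ds .
\]
The $L^2$-gradient flow of $\E$ is the system
\begin{equation}\label{flow}
(\partial_tf_i)^\perp=-\nabla_s^2\kap_i-\frac12|\kap_i|^2\kap_i+\lambda_i\kap_i,
\qquad i=1,2,3,
\end{equation}
with boundary conditions
\begin{equation}\label{bc}
\left\{
\begin{aligned}
&f_i(t,1)=P_i,\qquad f_1(t,0)=f_2(t,0)=f_3(t,0),\\
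&\kap_i(t,0)=\kap_i(t,1)=0,\qquad
\sum_{i=1}^3(\nabla_s\kap_i-\lambda_i\tau_i)(t,0)=0 .
\end{aligned}\right.
\end{equation}

\begin{teo}[{\cite[Theorem 1.1]{DLP19}}]\label{main}
Let $f_0$ be a network which satisfies \eqref{bc} and the compatibility
conditions, and whose tangents at the junction span a space of dimension at least
two. Then \eqref{flow}, \eqref{bc} has a maximal smooth solution $f$ with
$f(0)=f_0$, defined on an interval $[0,T)$. Suppose that for some $\delta>0$
\begin{equation}\label{nondeg}
\min_i\mathcal L(f_i)\geq\delta
\qquad\text{and}\qquad
\min_{i\neq j}|\langle\tau_i,\tau_j\rangle|\Big|_{x=0}\leq1-\delta
\end{equation}
at all times $t\in[0,T)$. Then:

\smallskip
\noindent\emph{\textbf{(i) Long-time existence:}} $T=\infty$.

\smallskip
\noindent\emph{\textbf{(ii) Sub-convergence:}} every sequence $t_k\to\infty$ has
a subsequence along which the networks $f(t_k)$, parametrized with constant
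speed, converge in $C^\infty$ to a critical point of $\E$ satisfying \eqref{bc}.
\end{teo}

Hypothesis \eqref{nondeg} is \cite[Assumption 6.1]{DLP19}, the precise form given
there to the conditions on lengths and tangents. The compatibility conditions are
defined in Appendix~\ref{sec:cc}. As in \cite{DLP19}, short-time existence is the
starting point. It is the only result on the flow that we quote.

The main difficulty in the earlier proofs lies in the boundary terms. In
\cite{DLP19} the norms $\|\nabla_s^{4m+2}\kap\|_{L^2}$ are bounded inductively.
Each step produces terms at the junction whose order is too high for
interpolation. These are reduced by means of the differentiated boundary
conditions and a calculus for the tangential velocities. In the plane,
\cite{GMP20} needs only the first of these estimates, and \cite{BP} bounds instead
the $L^2$-norm of the velocity. Both papers still rely on cancellations among
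boundary terms, and both then invoke well-posedness in Sobolev--Slobodeckij
spaces. Neither addresses (ii).

Our strategy is to estimate time derivatives only, and only in the energy space
$H^2$. The weak form of the flow has a space of test functions that does not
depend on time, and this space contains $\partial_t^mf$ for every $m\geq1$. We may
therefore differentiate the weak form $m$ times and test it with $\partial_t^mf$.
No boundary term appears, and the natural boundary conditions are never
differentiated in these estimates. The flow controls only normal components, but
for constant speed parametrizations one interpolation lemma recovers the
tangential ones. Space derivatives are obtained at the end by integrating the
equation in $x$.

Several ingredients have precedents. Energy estimates for time derivatives of
the curve were used by Lin \cite{Lin} for clamped ends, and \cite{DLP19} exploits
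the fact that these derivatives agree at the junction. Our first step bounds the
same quantity as \cite{BP}. Constant speed parametrizations are standard for this
flow, see for instance \cite{RS}. Proving regularity first in time and then in
space is classical for linear parabolic equations \cite[\S7.1.3]{Evans}. The
contribution of this note is to carry out the whole nonlinear argument inside the
weak formulation.

Section~\ref{sec:setup} sets up the weak formulation, and Section~\ref{sec:prelim}
draws its first consequences. Section~\ref{sec:tang} contains the interpolation
lemma. Theorem~\ref{main} is proved in Section~\ref{sec:lte}.

\section{Set up and notation}\label{sec:setup}

We regard a triple $(v_1,v_2,v_3)$ as one function $v$ on three disjoint copies
of $I$, and usually drop the index. Thus $\lambda$ is constant on each copy, and
$\int$ stands for $\sum_i\int_I\dots\,dx$. A prime denotes $\partial_x$. We write
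$\|\cdot\|_p$ for the $L^p$-norm and $\|\cdot\|$ for the $H^2$-norm, both with
respect to $dx$. Recall that $\|v\|_\infty+\|v'\|_\infty\leq C\|v\|$. The space of
admissible variations is
\[
X=\{\eta\in H^2:\ \eta_i(1)=0,\ \ \eta_1(0)=\eta_2(0)=\eta_3(0)\}.
\]

\subsection{Short time existence and reparametrization}

\begin{teo}[\cite{DLP21}; see Appendix~\ref{sec:cc}]\label{ste}
If $f_0$ is as in Theorem~\ref{main}, then \eqref{flow}, \eqref{bc} has a smooth
solution on some interval $[0,\eps]$ with initial value $f_0$.
\end{teo}

The problem is invariant under smooth time-dependent reparametrizations fixing
the end-points. Composing $f_i(t,\cdot)$ with the inverse of
$x\mapsto\mathcal L(f_i)^{-1}\int_0^x|f_i'|$, we may and always do assume that
\begin{equation}\label{speed}
|f_i'(t,x)|=L_i(t):=\mathcal L(f_i(t)),\qquad\text{hence}\qquad
\langle f',f''\rangle=0 .
\end{equation}
A time-independent reparametrization restores the given initial datum. A smooth
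solution satisfying \eqref{speed} is \emph{maximal} if it has no such extension
to a longer time interval. Maximal solutions exist by Theorem~\ref{ste} and
Zorn's lemma.

\subsection{First variation and weak formulation}

Define
\[
A=|f'|\,\mathrm{Id}-\frac{f'\otimes f'}{|f'|},\qquad
a=\frac{f''}{|f'|^3},\qquad
b=\Big(\lambda-\frac32\frac{|f''|^2}{|f'|^4}\Big)\frac{f'}{|f'|}.
\]
These are polynomials in $f''$ of degree $0$, $1$ and $2$, with coefficients that
are smooth functions of $f'\neq0$. Note that $Av=Lv^\perp$.

For any parametrization,
$|\kap|^2ds=\big(|f''|^2-\langle f'',\tau\rangle^2\big)|f'|^{-3}dx$. At a network
of constant speed the term $\langle f'',\tau\rangle^2$ vanishes to second order,
so there the first variation is
\begin{equation}\label{firstvar}
d\E(f)[\eta]=\int\langle a,\eta''\rangle+\langle b,\eta'\rangle .
\end{equation}

\begin{lemma}
A smooth solution of \eqref{flow}, \eqref{bc}, \eqref{speed} satisfies
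\begin{equation}\label{strong}
A\,\partial_tf=(b-a')',\qquad a|_{x=0}=a|_{x=1}=0,
\end{equation}
and
\begin{equation}\label{weak}
\int\langle A\,\partial_tf,\eta\rangle+\langle a,\eta''\rangle
+\langle b,\eta'\rangle=0\qquad\text{for all }\eta\in X .
\end{equation}
\end{lemma}

\begin{proof}
We have $a=\kap/L$ and $a'=\partial_s\kap=\nabla_s\kap-|\kap|^2\tau$. Hence
\[
a'-b=\nabla_s\kap+\big(\tfrac12|\kap|^2-\lambda\big)\tau,\qquad
\partial_s(a'-b)=\nabla_s^2\kap+\tfrac12|\kap|^2\kap-\lambda\kap .
\]
This gives \eqref{strong}, and also $\sum_i(a_i'-b_i)=0$ at $x=0$. Multiply
\eqref{strong} by $\eta\in X$ and integrate by parts twice. All boundary terms
vanish, and \eqref{weak} follows.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

From now on $f$ is a maximal solution satisfying \eqref{nondeg}. Positive
constants $c,C$ may change from line to line. They may depend on $n$, $\delta$,
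$\lambda$, $f_0$ and the order of differentiation, but not on $t$ or $T$. We set
\[
u_m=\partial_t^mf,\qquad [v]^2=\int\langle Av,v\rangle=\int L\,|v^\perp|^2 .
\]
By the first line of \eqref{bc}, $u_m(t)\in X$ for every $m\geq1$.

\paragraph{Decrease of the energy.}
Taking $\eta=u_1$ in \eqref{firstvar} and \eqref{weak} gives
$\frac{d}{dt}\E(f)=-[u_1]^2$. Since $\lambda_i>0$, the energy bounds the lengths.
It then bounds $\int_I|f_i''|^2dx=L_i^3\int_I|\kap_i|^2ds$ as well, and
$|f_i|\leq|P_i|+L_i$. Therefore
\begin{equation}\label{basic}
\delta\leq L\leq C,\qquad\|f\|\leq C,\qquad\int_0^T[u_1]^2\,dt\leq C .
\end{equation}

\paragraph{Time derivatives of the constraint.}
Differentiating $|f'|^2=L^2$ in time $m$ times yields
\begin{equation}\label{gauge}
2\langle f',u_m'\rangle=\frac{d^m}{dt^m}L^2
-\sum_{j=1}^{m-1}\binom mj\langle u_j',u_{m-j}'\rangle .
\end{equation}
The first term on the right does not depend on $x$. Hence, with
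\[
\omega(v)=\max_i\osc_I\,\langle f_i',v_i'\rangle,\qquad
\rho_m^2=\sum_{j=1}^{m-1}\|u_j\|^2\quad(\rho_1=0),
\]
where $\osc=\max-\min$, we have
\begin{equation}\label{omega}
\omega(u_m)\leq C\rho_m^2 .
\end{equation}

\section{Treatment of the tangential component}\label{sec:tang}

The seminorm $[v]$ sees only the normal part of $v$. The next lemma shows that
\[
N(v):=[v]+\omega(v)
\]
can replace the full $L^2$-norm in interpolation. It is the only a priori
estimate in which the angle condition enters directly.

\begin{lemma}\label{interp}
Let $f$ be a network of constant speed with \eqref{nondeg} and $\|f\|\leq C$.
Then for all $v\in X$ and $\eps>0$
\begin{align}
\|v\|_\infty\|v'\|_2&\leq C\,N(v)\,\|v\|,\label{int1}\\
\|v'\|_\infty&\leq\eps\|v\|+C_\eps N(v).\label{int2}
\end{align}
In particular, $N(v)=0$ implies $v=0$.
\end{lemma}

\begin{proof}
Let $z$ be the common value of the $v_i(0)$. Choose $i\neq j$ with
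$|\langle\tau_i,\tau_j\rangle|\leq1-\delta$ at $x=0$. The Gram matrix of these two
vectors has norm at most $2-\delta$, so
$\langle z,\tau_i\rangle^2+\langle z,\tau_j\rangle^2\leq(2-\delta)|z|^2$. That is,
\[
\delta|z|^2\leq|v_i^\perp(0)|^2+|v_j^\perp(0)|^2\leq2\|v^\perp\|_\infty^2 .
\]
On each curve, $\psi=\langle f',v\rangle$ thus satisfies
\[
\psi(1)=0,\qquad|\psi(0)|\leq C\|v^\perp\|_\infty,\qquad
\psi'=\langle f',v'\rangle+\langle f'',v^\perp\rangle,
\]
the last because $\langle f',f''\rangle=0$. Integrating over $I$ shows that the
mean value of $\langle f',v'\rangle$ is at most $C\|v^\perp\|_\infty$ in modulus.
Therefore $|\psi|\leq\int_I|\psi'|\,dx\leq C\|v^\perp\|_\infty+\omega(v)$, and
\begin{equation}\label{sup}
\|v\|_\infty\leq C\big(\|v^\perp\|_\infty+\omega(v)\big).
\end{equation}

Since $v(1)=0$, we have $\|v\|_\infty\leq\|v'\|_2$. Hence
$\|(v^\perp)'\|_2\leq\|v'\|_2+C\|f''\|_2\|v\|_\infty\leq C\|v'\|_2$, and
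\[
\|v^\perp\|_\infty^2\leq2\|v^\perp\|_2\|(v^\perp)'\|_2\leq C[v]\,\|v'\|_2 .
\]
Multiplying \eqref{sup} by $\|v\|_\infty$ and using Young's inequality, we get
\begin{equation}\label{i1}
\|v\|_\infty^2\leq C\|v^\perp\|_\infty^2+C\omega(v)\|v\|_\infty
\leq C\,N(v)\,\|v'\|_2 .
\end{equation}
On the other hand, an integration by parts gives
\begin{equation}\label{i2}
\|v'\|_2^2\leq C\|v\|_\infty\|v\| .
\end{equation}
The product of \eqref{i1} and \eqref{i2} yields \eqref{int1}.

By \eqref{i2} and \eqref{int1}, $\|v'\|_2^3\leq CN(v)\|v\|^2$. As
$\|v'\|_\infty^2\leq C\|v'\|_2\|v\|$, it follows that
$\|v'\|_\infty^6\leq CN(v)\|v\|^5$. Young's inequality gives \eqref{int2}.
\end{proof}

For a function $F$ of $(f',f'')$, let $DF[v]$ denote its derivative in the
direction $(v',v'')$. Set
\[
Q(v)=\int\langle Da[v],v''\rangle+\langle Db[v],v'\rangle .
\]

\begin{lemma}\label{coercive}
Under the same assumptions, $Q(v)\geq c\|v\|^2-CN(v)^2$ for all $v\in X$.
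\end{lemma}

\begin{proof}
Pointwise,
\[
|Da[v]-L^{-3}v''|\leq C|f''||v'|,\qquad
|Db[v]|\leq C|f''||v''|+C(1+|f''|^2)|v'| .
\]
Since $\|f''\|_2\leq C$ and $\|v\|^2\leq\|v''\|_2^2+C\|v'\|_\infty^2$, we obtain
$Q(v)\geq c\|v\|^2-C\|v'\|_\infty\|v\|$. Now apply \eqref{int2} and Young's
inequality.
\end{proof}

\section{Long-time existence result}\label{sec:lte}

\begin{proof}[Proof of Theorem~\ref{main}]
We first show by induction on $m\geq1$ that
\begin{equation}\label{Sm}
\sup_{[0,T)}\rho_m\leq C,\qquad\sum_{j=1}^m\int_0^T\|u_j\|^2\,dt\leq C .
\end{equation}
Whenever we differentiate \eqref{weak} in time, $\eta\in X$ is held fixed and is
chosen only afterwards.

\bigskip
\noindent\textbf{First Step:} \underline{Estimate of the velocity}
\smallskip

Let $v=u_1$. Then $N(v)=[v]$ by \eqref{omega}. Differentiate \eqref{weak} once
and take $\eta=v$. Since $A$ is symmetric and $\partial_tA=DA[v]$,
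\[
\frac12\frac{d}{dt}[v]^2+Q(v)=-\frac12\int\langle DA[v]v,v\rangle .
\]
From the definition of $A$,
\[
\langle DA[v]v,v\rangle
=\langle\tau,v'\rangle|v^\perp|^2-2\langle\tau,v\rangle\langle v',v^\perp\rangle .
\]
Both terms contain a factor $v^\perp$. By \eqref{int1} the integral is therefore
at most $C\|v'\|_2\|v\|_\infty[v]\leq C[v]^2\|v\|$ in modulus.
Lemma~\ref{coercive} and Young's inequality show that $y=1+[v]^2$ satisfies
\[
\frac{dy}{dt}+c\|v\|^2\leq C[v]^2\,y .
\]
The coefficient $[v]^2$ is integrable in time by \eqref{basic}. Gronwall's lemma
gives $y\leq C$, and integrating the inequality gives $\int_0^T\|v\|^2dt\leq C$.
This is \eqref{Sm} for $m=1$.

\bigskip
\noindent\textbf{Second Step:} \underline{Induction on the number of time derivatives}
\smallskip

Let $m\geq2$, assume \eqref{Sm} for $m-1$, and write $v=u_m$, $\rho=\rho_m$. Thus
\begin{equation}\label{hyp}
\|u_j\|\leq C\quad\text{for }1\leq j\leq m-2,\qquad\int_0^T\rho^2\,dt\leq C .
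\end{equation}
Differentiate \eqref{weak} $m$ times, respectively $m-1$ times, and take $\eta=v$
in both cases. By the chain and product rules,
\begin{align}
\frac12\frac{d}{dt}[v]^2+Q(v)
+\int\big\langle(m-\tfrac12)DA[u_1]v+DA[v]u_1,\,v\big\rangle&=R_1,\label{id1}\\
[v]^2&=R_2 .\label{id2}
\end{align}
Here $R_1$ and $R_2$ collect the terms in which differentiation has produced
neither $u_m$ nor $u_{m+1}$. Each such term is the integral of a smooth function
of $f'$ times components of the following factors:
\begin{itemize}
\item the test function, as one of $v,v',v''$;
\item at least one factor $u_j$, $u_j'$ or $u_j''$ with $1\leq j\leq m-1$, the
indices of these factors adding up to at most $m+1$;
\item possibly $f''$.
\end{itemize}
As in \eqref{weak} itself, at most two of the factors are second derivatives in
$x$. We estimate these in $L^2$ and the others in $L^\infty$, so that the term is
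bounded by $C\|v\|\prod\|u_j\|$. Since $4(m-1)>m+1$, at most three of the indices
equal $m-1$. Every $\|u_j\|$ in the product is at most $\rho$, and those with
$j\leq m-2$ are also bounded by \eqref{hyp}. Hence
\begin{equation}\label{rem}
|R_1|+|R_2|\leq C(\rho+\rho^3)\|v\| .
\end{equation}

Now $N(v)\leq[v]+C\rho^2$ by \eqref{omega}. Because $|DA[w]|\leq C|w'|$, the
integral on the left of \eqref{id1} is, by \eqref{int1}, at most
\[
C\|u_1\|\,\|v\|_\infty\|v'\|_2\leq C\rho\,([v]+\rho^2)\|v\|
\]
in modulus. Lemma~\ref{coercive}, \eqref{id2} and \eqref{rem} give
\[
Q(v)\geq c\|v\|^2-C[v]^2-C\rho^4\geq c\|v\|^2-C(\rho+\rho^3)\|v\|-C\rho^4 .
\]
Finally, $\partial_tu_j=u_{j+1}$ implies
$\frac{d}{dt}\rho^4\leq C\rho^3(\rho+\|v\|)$. Altogether, the function
\[
y=1+[v]^2+\rho^4
\]
satisfies $\frac{dy}{dt}+c\|v\|^2\leq C\rho\sqrt y\,\|v\|+C\rho^4$. By Young's
inequality and $\rho^2\leq y$,
\[
\frac{dy}{dt}+c\|v\|^2\leq C\rho^2\,y .
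\]
The coefficient $\rho^2$ is integrable by \eqref{hyp}, and $y(0)$ is finite since
$f$ is smooth up to $t=0$. As in the first step, $y\leq C$ and
$\int_0^T\|v\|^2dt\leq C$. This proves \eqref{Sm}. In particular, every time
derivative of $f$ is bounded in $H^2$ on $[0,T)$.

\bigskip
\noindent\textbf{Third Step:} \underline{Space derivatives}
\smallskip

Let $\B_k$ be the set of smooth functions $g$ of $(t,x)$ such that
$\sup_{t<T}\|\partial_t^mg\|_{W^{k,1}}<\infty$ for every $m\geq0$. For $k\geq1$
this set is closed under products, because $W^{k,1}(I)$ is an algebra. By the
second step, $L=|f'|$ and $1/L$ are bounded together with all their time
derivatives. Moreover $f\in\B_2$, and $b\in\B_0$ since $b$ is quadratic in $f''$.

Suppose that $f\in\B_{k+2}$ and $b\in\B_k$. Then $Au_1\in\B_k$, so that
$h=b-\int_0^xAu_1\,d\xi$ lies in $\B_k$. By \eqref{strong}, $a'-h$ does not depend
on $x$ and $a'$ has mean value zero. Thus on each curve
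\[
a'=h-\int_Ih\,dx\in\B_k .
\]
Hence $f''=L^3a\in\B_{k+1}$, which gives $f\in\B_{k+3}$ and $b\in\B_{k+1}$. By
induction,
\begin{equation}\label{all}
\sup_{[0,T)\times I}|\partial_t^m\partial_x^kf|<\infty
\qquad\text{for all }m,k\geq0 .
\end{equation}

\bigskip
\noindent\textbf{Fourth Step:} \underline{Long-time existence}
\smallskip

Suppose that $T<\infty$. By \eqref{all}, $f$ extends to a smooth solution on
$[0,T]$, and \eqref{speed}, \eqref{nondeg} persist at $t=T$. As a time slice of a
smooth solution, $f(T)$ satisfies the compatibility conditions.
Theorem~\ref{ste} provides a smooth solution $\tilde f$ of constant speed on
$[T,T+\eps]$ with $\tilde f(T)=f(T)$.

Let $m\geq1$ and assume that the time derivatives of $f$ and $\tilde f$ of order
less than $m$ agree at $t=T$. Put
$w=\partial_t^mf(T)-\partial_t^m\tilde f(T)\in X$. Differentiating \eqref{strong}
$m-1$ times gives $Aw=0$, and \eqref{gauge} gives $\omega(w)=0$. So $w=0$ by
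Lemma~\ref{interp}. Hence $f$ and $\tilde f$ join smoothly. This contradicts
maximality and proves (i).

\bigskip
\noindent\textbf{Fifth Step:} \underline{Sub-convergence}
\smallskip

By \eqref{Sm}, the function $\|u_1\|^2$ is integrable on $(0,\infty)$ and has a
bounded derivative. It therefore tends to zero as $t\to\infty$. Given
$t_k\to\infty$, the bounds \eqref{all} and the Arzel\`a--Ascoli theorem give a
subsequence along which $f(t_k)\to f_\infty$ in $C^\infty$. Each curve of
$f_\infty$ has constant speed at least $\delta$, and $f_\infty$ satisfies
\eqref{bc}. Passing to the limit in \eqref{weak} and using \eqref{firstvar}, we
find $d\E(f_\infty)[\eta]=0$ for all $\eta\in X$. This proves (ii).
\end{proof}

\begin{rem}
The positivity of the $\lambda_i$ was used only to bound the lengths from above
in \eqref{basic}. The proof thus covers $\lambda_i\geq0$ whenever such a bound is
known. That (i) holds for $\lambda_i\geq0$ without this bound is a separate
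observation, \cite[Remark 6.3]{DLP19}, which we do not reprove.
\end{rem}

\appendix
\section{Compatibility conditions}\label{sec:cc}

This appendix serves only to match Theorem~\ref{ste} with its source. We say that
$f_0$ satisfies the \emph{compatibility conditions} if there is a smooth family
$\hat f(t)$, $0\leq t\leq\eps$, of triples of regular curves with $\hat f(0)=f_0$
which satisfies \eqref{flow} and \eqref{bc} up to errors vanishing to infinite
order at $t=0$.

In \cite[Appendix C]{DLP19} the derivatives $\partial_t^jf|_{t=0}$ are computed
formally from the equation and required to satisfy the differentiated boundary
conditions. Such data are compatible in our sense, since Borel's lemma provides a
smooth $\hat f$ with these derivatives. Every time slice of a smooth solution is
also compatible; at a final time, take any smooth extension as $\hat f$.

In \cite{DLP21} the tangential velocity of a solution $g$ is fixed by
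\begin{equation}\label{deturck}
\begin{aligned}
\langle\partial_tg,\tau\rangle={}&-\frac{\langle g'''',g'\rangle}{|g'|^5}
+10\frac{\langle g'',g'\rangle\langle g''',g'\rangle}{|g'|^7}
+\frac52\frac{\langle g'',g'\rangle|g''|^2}{|g'|^7}\\
&-\frac{35}2\frac{\langle g'',g'\rangle^3}{|g'|^9}
+\lambda\frac{\langle g'',g'\rangle}{|g'|^3}.
\end{aligned}
\end{equation}
The \emph{analytic problem} consists of \eqref{flow}, \eqref{deturck} and
\eqref{bc}, with $\kap=0$ strengthened to $g''=0$ at $x=0,1$. We use the following
result of \cite{DLP21}. It is the smooth version of Theorem~2.3 there, and
underlies Theorem~1.3 there (numbering of the arXiv version).

\begin{quote}\itshape
Let $g_0$ be a network whose tangents at the junction span a space of dimension
at least two. Suppose that $g_0$ satisfies the compatibility conditions of every
order for the analytic problem, that is, the time derivatives at $t=0$ computed
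from the equation satisfy all differentiated boundary conditions. Then for some
$\eps>0$ the analytic problem has a solution by regular curves in
$C^\infty([0,\eps]\times I)$ with initial value $g_0$.
\end{quote}

To deduce Theorem~\ref{ste}, it suffices to find a reparametrization $g_0$ of
$f_0$ to which this applies. Reparametrize $\hat f$ with constant speed, and on
each curve set $g(t,x)=\hat f(t,\psi(t,x))$. Then \eqref{deturck} takes the form
\[
\psi''''=F(t,\psi,\partial_t\psi,\psi',\psi'',\psi'''),
\]
with $F$ smooth for $\psi'>0$. At each end-point $x_0\in\{0,1\}$ prescribe
$\psi=x_0$, $\psi'=1$ and $\psi''=\psi'''=0$ for all $t$. Differentiating the
equation in $x$ determines recursively every $\partial_x^k\psi(t,x_0)$ as a smooth
function of $t$. Borel's lemma gives a smooth $\psi$ with these derivatives. After
cutting off $\psi-x$ outside small neighbourhoods of the end-points, each
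$\psi(t,\cdot)$ is a diffeomorphism of $I$.

By construction, $g$ satisfies \eqref{deturck} to infinite order at $x=x_0$. By
invariance, it satisfies \eqref{flow} and \eqref{bc} to infinite order at $t=0$.
Moreover $g''(t,x_0)=\hat f''(t,x_0)$ is a smooth multiple of the curvature
vector, so it too vanishes to infinite order at $t=0$. Thus $g$ solves the
analytic problem to infinite order at the corners $(0,x_0)$. This means that
$g_0=g(0,\cdot)$ satisfies its compatibility conditions of every order.

\end{document}
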